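\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exponential moments for the Bessel point process\\ via rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Charlier's exponential moment asymptotics for the Bessel point process, with and without conditioning on a gap at the hard edge. We approximate each jump by a rational function whose zeros and poles are equally spaced on two circles. The exponential moment becomes a finite determinant of Cauchy type, from which Barnes' $G$-function emerges through its Weierstrass product. No Riemann--Hilbert problem is used, and the error term $\bigO(\log r/\sqrt r)$ is improved to $\bigO(1/\sqrt r)$.
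\end{abstract}

\section{Introduction and statement of results}

In a determinantal point process, the joint moment generating function of the numbers of points in several intervals is a Fredholm determinant with a piecewise constant symbol. When the intervals grow, the jumps of the symbol produce logarithmic terms and non-trivial constants. This paper computes them for the Bessel point process by elementary means.

\paragraph{Bessel point process.} Fix $\alpha>-1$. We study the determinantal process on $(0,+\infty)$ with kernel
\begin{equation}\label{kernel}
K^{\mathrm{Be}}_\alpha(x,x')=\frac{J_\alpha(\sqrt x)\sqrt{x'}J_\alpha'(\sqrt{x'})-\sqrt xJ_\alpha'(\sqrt x)J_\alpha(\sqrt{x'})}{2(x-x')}=\frac12\int_0^1J_\alpha(s\sqrt x)J_\alpha(s\sqrt{x'})\,s\,ds,
\end{equation}
which describes random matrix eigenvalues near a hard edge \cite{TW}. We write $N_B$ for the number of its points in a set $B$.

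\paragraph{Exponential moments.} For $0<x_1<\dots<x_m$ and real $u_j$, let
\[
E_\alpha(\vec x,\vec u)=\mathbb E\Big[\prod_{j=1}^me^{u_jN_{(0,x_j)}}\Big],\qquad
E^{\mathrm{cond}}_\alpha(\vec x,\vec u)=\mathbb E\Big[\prod_{j=2}^me^{u_jN_{(x_1,x_j)}}\,\Big|\,N_{(0,x_1)}=0\Big].
\]
In $E_\alpha$, a point of $(x_{j-1},x_j)$ carries the weight $s_j=e^{u_j+\dots+u_m}$, where $x_0=0$. Up to normalization, $E_\alpha^{\mathrm{cond}}$ is the degenerate case $s_1=0$. If all $s_j\le1$, these quantities give the gap probabilities of a piecewise thinned process \cite{Charlier}. They also enter global rigidity estimates \cite{ChCl}.

\paragraph{Known results.} The large $r$ asymptotics of $E_\alpha(r\vec x,\vec u)$ were found for $m=1$ by Bothner, Its and Prokhorov \cite{BIP}. Charlier \cite{Charlier} obtained those of $E_\alpha$ and $E_\alpha^{\mathrm{cond}}$ for all $m$. His proof starts from the Riemann--Hilbert problem and Lax pair of \cite{ChDoe}, derives a differential identity in the $s_j$, and evaluates it by two steepest descent analyses with Bessel and confluent hypergeometric parametrices. The regime $\alpha\to+\infty$ is treated in \cite{ChLen}. Operator methods are available for Bessel determinants with continuous symbols \cite{BE,Gorbunov}, and for Wiener--Hopf determinants with jumps \cite{BW83,BW04}.

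\medskip
We prove both theorems of \cite{Charlier}, with the factor $\log r$ removed from the error terms. Let $G$ be Barnes' function, and set
\[
\mu_\alpha(x)=\frac{\sqrt x}\pi-\frac\alpha2,\qquad \sigma^2(x)=\frac{\log(4\sqrt x)}{2\pi^2},\qquad \Sigma(x',x)=\frac1{2\pi^2}\log\frac{\sqrt{x'}+\sqrt x}{\sqrt{x'}-\sqrt x}.
\]

\paragraph{Main result for $s_1>0$.}
\begin{theorem}\label{thm1}
Let $\alpha>-1$, $m\ge1$, $\vec u\in\R^m$ and $0<x_1<\dots<x_m$. As $r\to+\infty$,
\begin{multline*}
\log E_\alpha(r\vec x,\vec u)=\sum_{j=1}^mu_j\mu_\alpha(rx_j)+\sum_{j=1}^m\frac{u_j^2}2\sigma^2(rx_j)+\sum_{1\le j<k\le m}u_ju_k\Sigma(x_k,x_j)\\
+\sum_{j=1}^m\log G(1+\tfrac{u_j}{2\pi i})G(1-\tfrac{u_j}{2\pi i})+\bigO(r^{-1/2}).
\end{multline*}
The estimate is uniform when the $u_j$ range over a compact subset of $\R$, the $x_j$ range over a compact subset of $(0,+\infty)$, and $x_{j+1}-x_j\ge\delta$ for a fixed $\delta>0$.
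\end{theorem}
Comparing with the case $m=1$ gives the product form
\[
E_\alpha(r\vec x,\vec u)=e^{\sum_{j<k}u_ju_k\Sigma(x_k,x_j)}\prod_{j=1}^mE_\alpha(rx_j,u_j)\,\big(1+\bigO(r^{-1/2})\big).
\]

\paragraph{Main result for $s_1=0$.}
\begin{theorem}\label{thm2}
Let $\tilde\mu_\alpha(r,x)=\frac1\pi\sqrt{r(x-x_1)}-\frac\alpha\pi\arccos\sqrt{x_1/x}$. As $r\to+\infty$, with the same assumptions and uniformity as in Theorem \ref{thm1},
\begin{multline*}
\log E^{\mathrm{cond}}_\alpha(r\vec x,\vec u)=\sum_{j=2}^mu_j\tilde\mu_\alpha(r,x_j)+\sum_{j=2}^m\frac{u_j^2}2\sigma^2(r(x_j-x_1))+\sum_{2\le j<k\le m}u_ju_k\Sigma(x_k-x_1,x_j-x_1)\\
+\sum_{j=2}^m\log G(1+\tfrac{u_j}{2\pi i})G(1-\tfrac{u_j}{2\pi i})+\bigO(r^{-1/2}).
\end{multline*}
\end{theorem}

\paragraph{Outline.} Section \ref{sec2} expresses the average of a rational symbol through a function $Q$ of two variables. For $s_1>0$ this function is explicit, and Section \ref{sec3} expands it. Theorem \ref{thm1} is proved in Section \ref{sec4}, using a model matrix computed in the appendix. For $s_1=0$ only the expansion of $Q$ has to be proved again. This is done in Section \ref{sec5}, and Theorem \ref{thm2} follows in Section \ref{sec6}.

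\paragraph{Approach.} We replace a jump of size $e^u$ at $x_j$ by $(x^n+e^ux_j^n)/(x^n+x_j^n)$. The average then equals an explicit product times a finite determinant. Uniformly in $n$, the underlying matrix is within $\bigO(r^{-1/2})$ in trace norm of a direct sum of solvable blocks, one for each jump. Letting $n\to\infty$ gives all terms of the asymptotics at once.

Several ingredients are borrowed. The plan of regularizing a singular symbol, applying an exact formula of Geronimo--Case--Borodin--Okounkov type, and comparing Cauchy-type kernels in trace norm is that of Basor and Widom \cite{BW04}. So is the use of Laplace integrals to bound these trace norms. Lemma \ref{ratio} is the formula for ratios of characteristic polynomials of \cite{FS,BDS,BOS}, extended to integrable projection kernels by Bufetov and Lazag \cite{BL}; we include a direct proof. Its Toeplitz counterpart is Day's formula \cite{Day}, and the associated hard edge kernels appear in \cite{Vanlessen}. The model matrix is, up to conventions, the $L$-operator of the $z$-measures \cite{BO}, and a similar summation occurs in \cite{KKMST}. Section \ref{sec5} uses an integral equation of Marchenko type. What appears to be new is the choice of approximants and the uniform comparison with the model.

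Apart from textbook analysis and standard formulas for special functions \cite[Chapters 5 and 10]{NIST}, we quote three results: the Paley--Wiener theorem \eqref{PW}, the formula \eqref{mult} for multiplicative functionals, and the commutator formula \eqref{pincus}.

\section{Spaces of entire functions and a determinantal identity}\label{sec2}

Put $t=\sqrt r$. Let $\cE$ be the space of entire functions $f$ such that $y\mapsto f(y^2)$ has exponential type at most $t$. It is stable under translations, multiplication by polynomials, and dividing out zeros. For $c\ge0$ define
\[
d\lambda_c(x)=(x+c^2)^\alpha dx\quad\text{on }(0,+\infty),\qquad \cB_c=\cE\cap L^2(\lambda_c).
\]
The Paley--Wiener theorem for the Hankel transform says that, for every $\alpha>-1$, the elements of $\cB_0$ are exactly the functions
\begin{equation}\label{PW}
f(y^2)=y^{-\alpha}\int_0^tJ_\alpha(ys)\hat f(s)\,s\,ds,\qquad \hat f\in L^2((0,t),s\,ds).
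\end{equation}
This is the even part of \cite[Lemma 16]{HV}; see also \cite[Section 50]{dB}. Hence $\cB_0$ is closed in $L^2(\lambda_0)$, with reproducing kernel $(xx')^{-\alpha/2}rK_\alpha^{\mathrm{Be}}(rx,rx')$.

Let $P_c$ be the orthogonal projection onto $\cB_c$ (we check below that $\cB_c$ is closed). For a bounded function $\varphi$, let $T_c(\varphi)f=P_c(\varphi f)$, acting on $\cB_c$. Since $K^{\mathrm{Be}}_\alpha(x,x)=\bigO(x^{-1/2})$ at infinity, $T_0(\varphi)-I$ is trace class whenever $\varphi-1=\bigO(1/(1+x))$. For such $\varphi$ we set $D_c(\varphi)=\det T_c(\varphi)$. By \cite[Theorem 2]{Soshnikov}, if $\varphi$ is a step function equal to $1$ near infinity, then
\begin{equation}\label{mult}
D_0(\varphi)=\mathbb E\prod_x\varphi(x/r),
\end{equation}
the product being over the points of the Bessel process.

Now let $c>0$ and $\chi=\mathbf 1_{(c^2,+\infty)}$. The positive contraction $T_0(1-\chi)$ is compact, and $1$ is not an eigenvalue, because a nonzero entire function cannot vanish on a half-line. So $T_0(\chi)$ is invertible. The bijection $\mathsf J:\cB_0\to\cB_c$, $f\mapsto f(\cdot+c^2)$, is therefore bounded with bounded inverse. It follows that $\cB_c$ is closed and that point evaluations are continuous on it. Moreover $\mathsf J^*T_c(\varphi)\mathsf J=T_0(\chi\,\varphi(\cdot-c^2))$. Thus $D_c(\varphi)$ is defined for the same $\varphi$ as above, and
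\begin{equation}\label{cond}
D_c(\varphi)=D_0\big(\chi\,\varphi(\cdot-c^2)\big)/D_0(\chi).
\end{equation}

For $c\geq0$ and $w\in\C\setminus[0,+\infty)$, there is a unique function $Q_w\in L^2(\lambda_c)$ such that
\begin{equation}\label{defQ}
Q_w\perp\cB_c,\qquad (x-w)Q_w(x)\text{ belongs to }\cE\text{ and equals }1\text{ at }x=w.
\end{equation}
Indeed, the difference of two solutions lies in $\cB_c\cap\cB_c^\perp$. For existence, pick $f\in\cB_c$ with $f(w)\neq0$ and take $Q_w=(I-P_c)\frac{f}{f(w)(x-w)}$. This formula also shows that $Q_w(z)$ is analytic in $(z,w)$ for $z\ne w$.

\begin{lemma}\label{ratio}
If $z_1,\dots,z_M\in\C$ and $w_1,\dots,w_M\in\C\setminus[0,+\infty)$ are all distinct, then
\[
D_c\Big(\prod_{k=1}^M\frac{x-z_k}{x-w_k}\Big)=\frac{\det[Q_{w_l}(z_k)]_{k,l=1}^M}{\det[(z_k-w_l)^{-1}]_{k,l=1}^M}.
\]
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. By analyticity we may assume that $z_2,\dots,z_M$ and all $w_l$ are negative. Then $\omega(x)=\prod_{k\ge2}(x-z_k)/\prod_l(x-w_l)$ is positive and comparable to $1/(1+x)$ on $[0,+\infty)$. Denote the left and right sides, as functions of $z=z_1$, by $\Phi(z)$ and $\Psi(z)$.

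The Cauchy determinant in the denominator is a constant multiple of $\omega(z)$. Hence $\Psi\in\cE$, and $\omega\Psi$ is a linear combination of the $Q_{w_l}$. In particular $\omega\Psi\perp\cB_c$. Taking residues at $z=w_1$ in both determinants and using the induction hypothesis, we get $\Psi(w_1)=\Phi(w_1)$.

The operator $A=T_c((x-w_1)\omega)$ is positive and invertible. So $\Phi(w_1)=\det A>0$ and
\[
\Phi(z)=\Phi(w_1)\prod_k\big(1+(w_1-z)e_k\big),
\]
where the $e_k>0$ are the eigenvalues of the trace class operator $A^{-1/2}T_c(\omega)A^{-1/2}$. Thus the zeros $\zeta$ of $\Phi$ are real, with multiplicity $\dim\ker T_c((x-\zeta)\omega)$. Since $\Psi$ has order at most $1/2$, Hadamard's theorem reduces the claim to showing that $\Phi$ and $\Psi$ have the same zeros, all simple.

If $\Psi(\zeta)=0$, then $\Psi/(x-\zeta)$ lies in $\cB_c$ and in $\ker T_c((x-\zeta)\omega)$. Conversely, let $f$ be in this kernel. Choose $\beta\in\C$ such that $F=((x-\zeta)f-\beta\Psi)/(x-w_1)$ is entire. Then $F\in\cB_c$ and $AF=0$, so $(x-\zeta)f=\beta\Psi$. Hence the zeros coincide, and those of $\Phi$ are simple. Finally, a double zero $\zeta\in\R$ of $\Psi$ would give $\Psi/(x-\zeta)^2\in\cB_c$, and so $\int\omega|\Psi|^2(x-\zeta)^{-2}d\lambda_c=0$, which is absurd.
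\end{proof}

\section{Large $r$ asymptotics for $Q$ with $s_1>0$}\label{sec3}

All branches are principal. We write $Q(a,b)=Q_{-b^2}(-a^2)$ for $\re a,\re b>0$. For a fixed small $\delta_0>0$, set
\[
g(a)=(c+a)^{-\alpha},\qquad\theta(a)=\frac{g(-a)}{g(a)},\qquad\Omega=\{b:\ \delta_0\le|b|\le1/\delta_0,\ |\arg b|\le5\pi/8\}.
\]
The following expansion is all that we need to know about $Q$.

\begin{proposition}\label{propQ}
Let $c=0$, or let $c$ range over a compact subset of $(0,+\infty)$. For large $t$ and distinct $a,b\in\Omega$ with $\re a,\re b>0$ and $a\notin\R$,
\begin{equation}\label{Qexp}
Q(a,b)=\frac{g(a)e^{ta}}{g(b)e^{tb}}\,\frac1{2\sqrt a\sqrt b}\Big(\frac1{b-a}+\frac{\kappa(a)e^{-2ta}}{a+b}+R(a,b)\Big).
\end{equation}
Here $\kappa$ is bounded and independent of $t$, $\kappa(\bar a)=\overline{\kappa(a)}$, and $\kappa(a)=i\theta(a)$ for $\arg a\ge\pi/3$. The function $R(a,\cdot)$ extends analytically to all of $\Omega$, and there $R=\bigO(1/t)$ uniformly in $a$ and $b$.
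\end{proposition}

We prove the case $c=0$ now, and the case $c>0$ in Section \ref{sec5}.

\begin{proof}[Proof for $c=0$]
With $I_\nu,K_\nu$ the modified Bessel functions, define
\begin{align*}
U_\nu(a,b)&=t\,\frac{bK_\nu(ta)K_{\nu+1}(tb)-aK_{\nu+1}(ta)K_\nu(tb)}{b^2-a^2},\\
W_\nu(a,b)&=t\,\frac{bI_\nu(ta)K_{\nu+1}(tb)+aI_{\nu+1}(ta)K_\nu(tb)}{b^2-a^2}.
\end{align*}
The first is regular at $b=a$. By the Wronskian relation, $(b^2-a^2)W_\nu=1$ at $b=a$. The connection formula $K_\nu(ze^{\mp\pi i})=e^{\pm\pi i\nu}K_\nu(z)\pm\pi iI_\nu(z)$ gives
\begin{equation}\label{conn}
\pm\pi i\,W_\nu(a,b)=U_\nu(-a,b)-e^{\pm\pi i\nu}U_\nu(a,b),\qquad\pm\im a>0.
\end{equation}

By Parseval's identity and \eqref{PW}, the function $(b/y)^\alpha\int_t^\infty J_\alpha(ys)K_\alpha(bs)\,s\,ds$ of $x=y^2$ lies in $L^2(\lambda_0)$ and is orthogonal to $\cB_0$. By Lommel's formula, it equals $(b/a)^\alpha W_\alpha(a,b)$ with $x=-a^2$. So it satisfies \eqref{defQ}, and
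\begin{equation}\label{Q0}
Q(a,b)=(b/a)^\alpha W_\alpha(a,b)\qquad(c=0).
\end{equation}

For non-real $a$ with $\delta_0\le|a|\le1/\delta_0$, define $R_0$ by
\begin{equation}\label{Uexp}
U_\nu(a,b)=\frac{\pi e^{-t(a+b)}}{2\sqrt a\sqrt b}\Big(\frac1{a+b}+R_0(a,b)\Big).
\end{equation}
Since $K_\nu(z)=\sqrt{\pi/(2z)}\,e^{-z}(1+\bigO(1/z))$ for $|\arg z|\le\pi$, we have $(b^2-a^2)R_0=\bigO(1/t)$ for $b$ in a fixed neighborhood of $\Omega$. The function $R_0(a,\cdot)$ has no pole at $b=a$. It has none at $b=-a$ either: by \eqref{conn} with $-a$ in place of $a$ and the Wronskian relation, the term $1/(a+b)$ carries the whole residue. The maximum principle now gives $R_0=\bigO(1/t)$ on $\Omega$. Inserting \eqref{Uexp} in \eqref{conn}, we find for $\re a>0$ and $\pm\im a>0$ that
\begin{equation}\label{Wexp}
W_\nu(a,b)=\frac{e^{t(a-b)}}{2\sqrt a\sqrt b}\Big(\frac1{b-a}\pm ie^{\pm\pi i\nu}\frac{e^{-2ta}}{a+b}+\bigO(1/t)\Big),
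\end{equation}
with an error term analytic in $b\in\Omega$. As $\theta(a)=e^{\pm\pi i\alpha}$ when $c=0$, the claim follows from \eqref{Q0}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Let $0<y_1<\dots<y_m$, $v_j=u_j/(2\pi)$ and $\varphi=\exp\big(\sum_ju_j\mathbf 1_{(0,y_j^2)}\big)$. For any $c$ as in Proposition \ref{propQ}, we deduce from \eqref{Qexp} that
\begin{multline}\label{main}
\log D_c(\varphi)=\sum_j2v_j\big(ty_j-\alpha\arg(c+iy_j)\big)+\sum_jv_j^2\log(4ty_j)+\sum_{j<j'}2v_jv_{j'}\log\frac{y_{j'}+y_j}{y_{j'}-y_j}\\
+\sum_j\log G(1+iv_j)G(1-iv_j)+\bigO(1/t).
\end{multline}
By \eqref{mult}, the case $c=0$, $y_j=\sqrt{x_j}$ is Theorem \ref{thm1}.

We assume that the $u_j$ are bounded, and that the $y_j$ are separated and lie in $(2\delta_0,1/(2\delta_0))$. Indices with $u_j=0$ may be discarded. Below, $n$ is a large even integer. The constants $C$, and those implied by $\bigO$, are uniform in these parameters and \emph{independent of $n$ and $t$}.

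\subsection{Rational approximation and an exact formula}

Set $h=\pi/(2n)$ and
\[
\varphi_n(x)=\prod_{j=1}^m\frac{x^n+e^{u_j}y_j^{2n}}{x^n+y_j^{2n}}=\prod_{j=1}^m\prod_{p=0}^{n-1}\frac{x+a_{j,p}^2}{x+b_{j,p}^2},\qquad b_{j,p}=iy_je^{-i(2p+1)h},\quad a_{j,p}=e^{2v_jh}b_{j,p}.
\]
Then $\varphi_n\to\varphi$ almost everywhere and $|\varphi_n-1|\le C/(1+x)$. By dominated convergence, $\|T_c(\varphi_n-\varphi)\|_1\le\tr T_c(|\varphi_n-\varphi|)\to0$. So for fixed $t$,
\begin{equation}\label{limit}
D_c(\varphi_n)\to D_c(\varphi)\qquad\text{as }n\to\infty.
\end{equation}

The points $a_{j,p}$ and $b_{j,p}$ are non-real and lie on semicircles in the right half-plane, at distance at least $1/C$ from $\partial\Omega$. We let the indices $k,l$ run over the pairs $(j,p)$, and put
\[
S(b)=\prod_jS_j(b),\qquad S_j(b)=\prod_{p=0}^{n-1}\frac{b-a_{j,p}}{b-b_{j,p}}.
\]
For any $F$ analytic near the points $b_l$,
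\begin{equation}\label{interp}
F(b_l)=\sum_k\frac{F_k}{b_l-a_k},\qquad\text{where}\quad F_k=\frac1{S'(a_k)}\sum_l\operatorname*{Res}_{b=b_l}\frac{F(b)S(b)}{a_k-b}.
\end{equation}
This is the partial fraction expansion of $S(b)^{-1}\sum_l\operatorname{Res}_{b_l}(FS)/(b-b_l)$, which agrees with $F$ at each $b_l$. For $F(b)=1/(a+b)$ with $\re a>0$, the sum of residues in \eqref{interp} equals $-S(-a)/(a+a_k)$.

We insert \eqref{Qexp} in Lemma \ref{ratio} and apply \eqref{interp} to the last two terms of \eqref{Qexp}. This factors out the Cauchy matrix $[(b_l-a_k)^{-1}]$. Conjugating the remaining matrix by $\operatorname{diag}(S'(a_k))$, we obtain
\begin{equation}\label{exact}
D_c(\varphi_n)=Z_n\det(I+L+\mathcal R),
\end{equation}
where
\[
L_{kl}=\frac{\rho_ke^{-2ta_k}}{a_k+a_l},\qquad\rho_k=-\kappa(a_k)\frac{S(-a_k)}{S'(a_k)},\qquad\mathcal R_{kl}=\frac1{S'(a_k)}\oint_{\partial\Omega}\frac{R(a_k,b)S(b)}{a_l-b}\frac{db}{2\pi i}.
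\]
The factor $Z_n$ collects the prefactors of \eqref{Qexp} and the ratio of Cauchy determinants
\[
\frac{\det[(b_l-a_k)^{-1}]}{\det[(b_l^2-a_k^2)^{-1}]}=\frac{\prod_{k,l}(a_k+b_l)}{\prod_{k<l}(a_k+a_l)(b_k+b_l)}.
\]
Explicitly,
\begin{equation}\label{Zn}
Z_n=\prod_k\frac{g(a_k)e^{ta_k}}{g(b_k)e^{tb_k}}\cdot\prod_k\frac{a_k+b_k}{2\sqrt{a_k}\sqrt{b_k}}\cdot\prod_{k<l}\Big(1+\frac{(a_k-b_k)(a_l-b_l)}{(a_k+a_l)(b_k+b_l)}\Big).
\end{equation}

\subsection{Large $n$ asymptotics for $Z_n$}\label{secZ}

Here $t$ is fixed. Along the $j$-th semicircle, oriented from $-iy_j$ to $iy_j$, the points $b_k$ have spacing $db\sim2ihb_k$, so that $a_k-b_k\sim-iv_j\,db$. The logarithm of the first product in \eqref{Zn} is thus a Riemann sum, with limit
\begin{equation}\label{Z1}
\sum_j-iv_j\Big[tb+\log g(b)\Big]_{-iy_j}^{iy_j}=\sum_j2v_j\big(ty_j-\alpha\arg(c+iy_j)\big).
\end{equation}
The second product is $\prod_j\cosh^n(v_jh)$, which tends to $1$. In the third, the pairs taken from two different semicircles $j<j'$ give another Riemann sum. Their contribution to $\log Z_n$ tends to
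\begin{equation}\label{Z2}
-v_jv_{j'}\int_{-iy_j}^{iy_j}\int_{-iy_{j'}}^{iy_{j'}}\frac{db'\,db}{(b+b')^2}=2v_jv_{j'}\log\frac{y_{j'}+y_j}{y_{j'}-y_j}.
\end{equation}

It remains to treat the pairs $(j,p),(j,q)$ on the same semicircle. Write $v=v_j$. For $1\le d<n$ there are $d$ pairs with $q-p=n-d$, and each gives the factor
\[
\Delta_d=1+\frac{\sinh^2(vh)}{\sin^2(dh)}.
\]
For $1\le d\le n$ we have
\begin{equation}\label{Delta}
\log\Delta_d=\log\Big(1+\frac{v^2}{d^2}\Big)+v^2h^2\Big(\frac1{\sin^2(dh)}-\frac1{(dh)^2}\Big)+\bigO\Big(\frac{h^2}{d^2}\Big).
\end{equation}
The Weierstrass product of $G$ and an elementary integration give
\[
G(1+iv)G(1-iv)=e^{(1+\gamma_{\mathrm E})v^2}\prod_{d\ge1}\Big(1+\frac{v^2}{d^2}\Big)^de^{-v^2/d},\qquad\int_0^{\pi/2}\Big(\frac s{\sin^2s}-\frac1s\Big)ds=1-\log\frac\pi2,
\]
where $\gamma_{\mathrm E}$ is Euler's constant. Therefore
\begin{equation}\label{Z3}
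\sum_{d=1}^{n-1}d\log\Delta_d=\log G(1+iv)G(1-iv)-v^2\log h+o(1).
\end{equation}

\subsection{The coefficients $\rho_k$}

Complex conjugation permutes the $a_k$ and conjugates $\rho_k$. So it suffices to consider $a=a_{j,p}$ with $0\le p<n/2$. Put
\[
v=v_j,\qquad\hat y_j=e^{2v_jh}y_j,\qquad\epsilon_j=2h\hat y_j.
\]
Differentiating $S_j(b)S_j(-b)=(b^{2n}+e^{u_j}y_j^{2n})/(b^{2n}+y_j^{2n})$ at $b=a$ gives
\begin{equation}\label{Sprime}
\frac1{S_j'(a)}=\frac{a(1-e^{-2\pi v})}{2n}S_j(-a).
\end{equation}
Directly from the definition, with $d=p+n-q$ for the factor indexed by $q$,
\[
S_j(-a_{j,p})=e^{\pi v/2}\prod_{d=p+1}^{p+n}\frac{\sin(dh)}{\sin((d+iv)h)}.
\]
Using \eqref{Delta} for the first identity below, we get
\begin{align*}
|S_j(-a_{j,0})|^2&=e^{\pi v}\prod_{d=1}^n\Delta_d^{-1}=\frac{\pi ve^{\pi v}}{\sinh\pi v}\big(1+\bigO(1/n)\big),\\
\frac{S_j(-a_{j,p})}{S_j(-a_{j,p-1})}&=\frac{\tan((p+iv)h)}{\tan(ph)}=\Big(1+\frac{iv}p\Big)\big(1+\bigO(1/n)\big),\qquad1\le p<n/2.
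\end{align*}
The product $\prod_{d=1}^p(1+iv/d)=(1+iv)_p/p!$ has modulus between $1$ and $C$, so $|S_j(-a)|\le C$.

For $j'\ne j$, the functions $S_{j'}^{\pm1}$ are analytic and bounded by $C$ on a fixed annulus around $|b|=y_j$, since each factor is $1+\bigO(1/n)$ there. In particular, \eqref{Sprime} yields
\begin{equation}\label{Sbound}
1/S'(a_k)=\bigO(1/n).
\end{equation}
The function $\Theta(a)=-\kappa(a)\prod_{j'\ne j}S_{j'}(-a)/S_{j'}(a)$ is bounded on the $j$-th semicircle. Near $i\hat y_j$ it is uniformly Lipschitz, and $|\Theta(i\hat y_j)|=1$ by conjugation symmetry. Hence $\Theta(a_{j,p})=\Theta(i\hat y_j)+\bigO((p+1)/n)$.

By \eqref{Sprime}, $\rho_{j,p}=\Theta(a)\frac{a(1-e^{-2\pi v})}{2n}S_j(-a)^2$. Combining the estimates above, we find $\eta_j$ with $|\eta_j|=1$, independent of $p$, such that for a suitable choice of square roots
\begin{equation}\label{rho}
\sqrt{\rho_{j,p}}=\eta_j\sqrt{\epsilon_j|v_j|}\,\frac{(1+iv_j)_p}{p!}\Big(1+\bigO\Big(\frac{p+1}n\Big)\Big),\qquad0\le p<n/2.
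\end{equation}

\subsection{Comparison with the model matrix}

We show that, for large $t$,
\begin{equation}\label{detest}
\det(I+L+\mathcal R)=\prod_j\big(1-e^{-2t\epsilon_j}\big)^{v_j^2}\,\big(1+\bigO(1/t)\big).
\end{equation}
We use twice the following fact about trace class operators $X$ and $Y$:
\begin{itemize}
\item[(P)] If $\|(I+X)^{-1}\|\le C$ and $\|Y-X\|_1=\bigO(1/t)$, then for large $t$ we have $\|(I+Y)^{-1}\|\le2C$ and $\det(I+Y)=\det(I+X)(1+\bigO(1/t))$.
\end{itemize}
It follows from $I+Y=(I+X)(I+A)$, where $\|A\|_1=\bigO(1/t)$, and $|\det(I+A)-1|\le e^{\|A\|_1}-1$.

Relabel $a_{j,p}$ and $\overline{a_{j,p}}$, for $0\le p<n/2$, by $(j,+,p)$ and $(j,-,p)$. We allow all $p\ge0$, extending vectors and matrices by zero. Write $L=\Lambda^2\mathsf C$, with $\Lambda=\operatorname{diag}(\sqrt{\rho_k}e^{-ta_k})$ and $\mathsf C=[(a_k+a_l)^{-1}]$. Then
\[
\Lambda\mathsf C\Lambda=\int_t^\infty\xi(s)\xi(s)^Tds,\qquad\xi_k(s)=\sqrt{\rho_k}\,e^{-sa_k}.
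\]

\paragraph{Straightening the semicircles.} For all $p\ge0$ define
\[
\hat a_{j,+,p}=i\hat y_j+(p+\tfrac12)\epsilon_j,\qquad\hat\xi_{j,+,p}(s)=\eta_j\sqrt{\epsilon_j|v_j|}\,\frac{(1+iv_j)_p}{p!}\,e^{-s\hat a_{j,+,p}},
\]
and take complex conjugates for the indices $(j,-,p)$. Let $\tau=(p+\frac12)/n$. For $p<n/2$ we have $|a_k-\hat a_k|\le C\tau^2$ and $\re a_k,\re\hat a_k\ge\tau/C$. With \eqref{rho}, this gives
\[
|\xi_k|+|\hat\xi_k|\le\frac C{\sqrt n}e^{-s\tau/C},\qquad|\xi_k-\hat\xi_k|\le\frac C{\sqrt n}(\tau+s\tau^2)e^{-s\tau/C}.
\]
These bounds also hold for $p\ge n/2$, where $\xi_k=0$ and $\tau\ge\frac12$. Since $\frac1n\sum_{p\geq 0}e^{-\beta\tau}\le1/\beta$ for $\beta>0$, we obtain $\|\xi\|+\|\hat\xi\|\le Cs^{-1/2}$ and $\|\xi-\hat\xi\|\le Cs^{-3/2}$ in $\ell^2$. Hence
\[
\|\Lambda\mathsf C\Lambda-\hat L\|_1\le C\int_t^\infty\frac{ds}{s^2}=\frac Ct,\qquad\text{where}\quad\hat L=\int_t^\infty\hat\xi\hat\xi^Tds=\Big[\frac{\hat\xi_k(t)\hat\xi_l(t)}{\hat a_k+\hat a_l}\Big].
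\]

\paragraph{Decoupling the jumps.} Split $\hat L$ into $(2m)^2$ blocks according to the labels $(j,\pm)$. On each block, $\omega=\im(\hat a_k+\hat a_l)$ is constant. Unless the two labels are $(j,+)$ and $(j,-)$, we have $|\omega|\ge1/C$. In that case we write
\[
\frac1{\hat a_k+\hat a_l}=\mp i\int_0^\infty e^{\pm is\hat a_k}e^{\pm is\hat a_l}\,ds,\qquad\pm=\operatorname{sign}\omega.
\]
This represents the block as an integral of rank one operators of norm at most $e^{-|\omega|s}\|\hat\xi(t)\|^2$. Its trace norm is therefore $\bigO(1/t)$.

The remaining blocks form the direct sum $\bigoplus_jX(v_j,e^{-t\epsilon_j})$ of the model matrices \eqref{model}. By Lemma \ref{lemmodel} and (P), $\|(I+\Lambda\mathsf C\Lambda)^{-1}\|\le C$, and $\det(I+L)=\det(I+\Lambda\mathsf C\Lambda)$ equals the right side of \eqref{detest}.

\paragraph{Removing $\mathcal R$.} We have $\|\Lambda\|^2\le C/n$. The entries of each block of $\mathsf C$ are bounded by $Cn/(p+q+1)$, so $\|\mathsf C\|\le Cn$ by Hilbert's inequality. Thus
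\[
(I+L)^{-1}=I-\Lambda(I+\Lambda\mathsf C\Lambda)^{-1}\Lambda\mathsf C
\]
has norm at most $C$. On $\partial\Omega$ we have $|S|\le C$. By \eqref{Sbound} and Proposition \ref{propQ}, $\mathcal R$ is then an integral over $\partial\Omega$ of rank one matrices of size $mn$ with entries $\bigO(1/(nt))$. So $\|\mathcal R\|_1=\bigO(1/t)$, and (P) gives \eqref{detest}.

\subsection{The limit $n\to\infty$}

Fix a large $t$ and let $n\to\infty$ in \eqref{exact}, using \eqref{limit} and \eqref{detest}. Since $1-e^{-2t\epsilon_j}\sim4ty_jh$, the term $-v_j^2\log h$ in \eqref{Z3} cancels and leaves $v_j^2\log(4ty_j)$. Adding \eqref{Z1} and \eqref{Z2}, we obtain \eqref{main}. This proves Theorem \ref{thm1}.\qed

\section{Large $r$ asymptotics for $Q$ with $s_1=0$}\label{sec5}

We prove Proposition \ref{propQ} for $c>0$. The density of $\lambda_c$ is now regular at $0$, so we build $Q$ from $U=U_0$ and $W=W_0$. We need two bounds:
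\begin{align}
|U(a,z)|&\le C\frac{|e^{-t(a+z)}|}{|az|^{1/2}|a+z|}&&\text{if }|\arg a|,|\arg z|\le\tfrac{5\pi}8,\ |\arg a-\arg z|<\pi,\label{Ubound}\\
|W(a,z)|&\le C\frac{(|a|+|z|)\,|e^{t(a-z)}|}{|az|^{1/2}|z^2-a^2|}&&\text{if }\re a,\re z\ge0.\label{Wbound}
\end{align}
For the first, write $U(a,z)=\int_t^\infty K_0(as)K_0(zs)\,s\,ds$ along the ray on which $(a+z)(s-t)>0$, and use $|K_0(\zeta)|\le C|\zeta|^{-1/2}|e^{-\zeta}|$ for $|\arg\zeta|\le\pi$. The second follows from the definition of $W$, this bound on $K_0$, and the bounds $|I_0(\zeta)|+|I_1(\zeta)|\le C(1+|\zeta|)^{-1/2}|e^\zeta|$ and $|\zeta K_1(\zeta)|\le C(1+|\zeta|)^{1/2}|e^{-\zeta}|$ for $\re\zeta\ge0$.

\subsection{An integral equation}

For $\vartheta\in[\pi/8,\pi/4]$, let $\Gamma$ be the union of the rays $e^{\pm i\vartheta}(0,+\infty)$, both oriented outwards. Put $\psi(z)=\pi^{-2}z(1-\theta(z))$, so that $|\psi(z)|\le C|z|^2$ on $\Gamma$. For $b\in\Omega$, consider the equation
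\begin{equation}\label{inteq}
f(a)=U(a,b)+\int_\Gamma U(a,z)\psi(z)f(z)\,dz
\end{equation}
for continuous functions on $\Gamma$, with the norm $\sup_\Gamma|ze^{tz}f(z)|$. By \eqref{Ubound}, $|U(a,z)|\le C|e^{-t(a+z)}|/|az|$ for $z\in\Gamma$ and $|\arg a|\le5\pi/8$. So the integral operator has norm at most $C\int_\Gamma|e^{-2tz}||dz|=\bigO(1/t)$, and $U(\cdot,b)$ has norm at most $C|e^{-tb}|$. For large $t$ there is thus a unique solution, analytic in $b$, and
\begin{equation}\label{fbound}
|f(z)|\le C|e^{-t(z+b)}|/|z|.
\end{equation}
Formula \eqref{inteq} extends $f$ analytically to $|\arg a|\le\pi/4$, where \eqref{fbound} still holds, and to $\re a\ge0$, $a\neq0$, if $\re b>0$. By Cauchy's theorem, $f$ does not depend on $\vartheta$. For $\re a\ge0$, the bounds \eqref{Ubound}, \eqref{Wbound} and \eqref{fbound} give
\begin{equation}\label{small}
\Big|\int_\Gamma U(a,z)\psi f\,dz\Big|\le C\frac{|e^{-t(a+b)}|}{|ta|^{3/2}},\qquad\Big|\int_\Gamma W(a,z)\psi f\,dz\Big|\le C\frac{|e^{t(a-b)}|}{|ta|^{3/2}}.
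\end{equation}
The second bound requires $\big||\arg a|-\vartheta\big|\ge\pi/16$, which we can always arrange by choosing $\vartheta$ in terms of $|\arg a|$.

\subsection{Identification of $Q$}

Fix $t$ and $b\in\Omega$ with $\re b>0$. For $\re a\ge0$, with $\pm$ the sign of $\im a$, define
\begin{equation}\label{Qtilde}
\widetilde Q(a)=g(a)\Big(W(a,b)+\int_\Gamma W(a,z)\psi(z)f(z)\,dz\pm\mathbf 1_{|\arg a|>\vartheta}\frac{(1-\theta(a))f(a)}{\pi i}\Big).
\end{equation}
We claim that $Q(a,b)=\widetilde Q(a)/g(b)$, and check \eqref{defQ}.

\paragraph{Analyticity and growth.} The function $W(a,z)$ has residue $1/(2a)$ at $z=a$. When a ray of $\Gamma$ is rotated across $a$ towards the real axis, the integral in \eqref{Qtilde} therefore changes by $\pm\pi i\psi(a)f(a)/a$. This cancels the last term, which appears at that moment. So $\widetilde Q$ does not depend on $\vartheta$, and is analytic for $\re a>0$ except at $a=b$. On the imaginary axis, \eqref{conn} and \eqref{inteq} give
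\begin{equation}\label{boundary}
\widetilde Q(iy)=\widetilde Q(-iy)=\frac{g(iy)f(-iy)-g(-iy)f(iy)}{\pi i},\qquad y>0.
\end{equation}
Hence $\widetilde Q$ is a meromorphic function of $x=-a^2$ on $\C\setminus\{0\}$. Its only pole is at $x=-b^2$, with residue $g(b)$. By \eqref{Ubound}, \eqref{Wbound} and \eqref{small},
\[
f(a)=\bigO(|a|^{-3/2}|e^{-ta}|),\qquad\widetilde Q(a)=\bigO(|a|^{-3/2}|g(a)e^{ta}|)
\]
as $a\to0$ and as $a\to\infty$, with constants depending on $t$ and $b$. So the singularity at $x=0$ is removable, $(x+b^2)\widetilde Q\in\cE$, and $\widetilde Q\in L^2(\lambda_c)$.

\paragraph{Orthogonality.} The functions $F(x)=(x+c^2)^{-\alpha/2}K_\alpha^{\mathrm{Be}}(r(x+c^2),x')$, $x'>0$, are multiples of images under $\mathsf J$ of reproducing kernels. They therefore span a dense subspace of $\cB_c$. They are real on $(0,+\infty)$, and by \eqref{kernel} they satisfy $F(-a^2)=\bigO(|a|^{-\alpha-3/2}|e^{ta}|)$ as $a\to\infty$ with $\re a\ge0$. Since $(y^2+c^2)^\alpha=1/(g(iy)g(-iy))$, formula \eqref{boundary} gives
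\[
\int\widetilde QF\,d\lambda_c=\frac2{\pi i}\int_{-i\infty}^{i\infty}\frac{f(a)F(-a^2)}{g(a)}\,a\,da.
\]
The integrand is analytic for $\re a>0$, and is $\bigO(|a|^{-1/2})$ at $0$ and $\bigO(|a|^{-2})$ at infinity. So the integral vanishes, and the claim is proved.

\subsection{Proof of Proposition \ref{propQ} for $c>0$}

Let $a\in\Omega$ with $\re a>0$, and choose $\vartheta$ as for \eqref{small}. Substitute \eqref{inteq} for $f(a)$ in \eqref{Qtilde}. This gives
\[
Q(a,b)=\frac{g(a)}{g(b)}\Big(W(a,b)\pm\mathbf 1_{|\arg a|>\vartheta}\frac{1-\theta(a)}{\pi i}U(a,b)+\bigO\big(t^{-3/2}|e^{t(a-b)}|\big)\Big),
\]
with an error term that is analytic and uniform in $b\in\Omega$. By \eqref{Uexp} and \eqref{Wexp} with $\nu=0$, this is \eqref{Qexp}, with $\kappa(a)=\pm i\theta(a)$ if $|\arg a|>\vartheta$ and $\kappa(a)=\pm i$ otherwise.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Take $c=\sqrt{x_1}$, $y_j=\sqrt{x_j-x_1}$ for $2\le j\le m$, and $\varphi=\exp\big(\sum_{j\ge2}u_j\mathbf 1_{(0,y_j^2)}\big)$. By \eqref{mult} and \eqref{cond}, $E_\alpha^{\mathrm{cond}}(r\vec x,\vec u)=D_c(\varphi)$. Proposition \ref{propQ} holds for this $c$, so \eqref{main} applies. Since $\arg(c+iy_j)=\arccos\sqrt{x_1/x_j}$, it is the statement of Theorem \ref{thm2}.\qed

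\section{Appendix: the model matrix}

For $v\in\R$ and $0<\zeta<1$, define a trace class operator on $\ell^2\oplus\ell^2$ by
\begin{equation}\label{model}
X(v,\zeta)=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad B_{pq}=|v|\,\frac{(1+iv)_p(1-iv)_q}{p!\,q!}\,\frac{\zeta^{p+q+1}}{p+q+1},\qquad p,q\ge0.
\end{equation}

\begin{lemma}\label{lemmodel}
We have $\det(I+X(v,\zeta))=(1-\zeta^2)^{v^2}$. Moreover, $\|(I+X(v,\zeta))^{-1}\|$ is bounded uniformly for $\zeta\in(0,1)$ and $v$ in compact sets.
\end{lemma}

\begin{proof}
Let $\phi(z)=(1-\zeta z)^{-iv}=\sum_{k\ge0}\phi_kz^k$, and define $A_{pq}$ by
\[
\sum_{p,q\ge0}A_{pq}z^pw^q=\frac{\phi(z)-\phi(w)}{z-w}\cdot\frac1{\phi(w)}.
\]
Applying $z\partial_z+w\partial_w+1$ to the right side gives $iv\zeta(1-\zeta z)^{-1-iv}(1-\zeta w)^{-1+iv}$. Hence $A=\pm iB$. The definition also reads $A=HV^{-1}$, where $H=[\phi_{p+q+1}]$ is a Hankel matrix and $V=[\phi_{q-p}]$ is an upper triangular Toeplitz matrix. Since $|\phi|^{\pm1}\le e^{\pi|v|/2}$ on the unit disk, $H$ and $V^{\pm1}$ have norm at most $e^{\pi|v|/2}$. Comparing entries shows that $V^TV+H^2=VV^T$. Therefore
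\[
I-B^TB=I+A^TA=(V^T)^{-1}VV^TV^{-1}.
\]
So $B$ and $(I-B^TB)^{-1}$ are uniformly bounded. By block triangular factorization, so is $(I+X)^{-1}$, and $\det(I+X)=\det(I-B^TB)$.

The Pincus--Helton--Howe formula \cite{HH} states that
\begin{equation}\label{pincus}
\det\big(e^{Y_1}e^{Y_2}e^{-Y_1}e^{-Y_2}\big)=e^{\tr[Y_1,Y_2]}
\end{equation}
for bounded operators $Y_1,Y_2$ with trace class commutator. We have $V=e^Y$, where $Y$ is the upper triangular Toeplitz matrix of $\log\phi=\sum_{k\ge1}iv\zeta^kz^k/k$. As above, $YY^T-Y^TY$ is the square of the Hankel matrix of $\log\phi$. Its trace is $\sum_kk(iv\zeta^k/k)^2=v^2\log(1-\zeta^2)$. Now apply \eqref{pincus} with $Y_1=-Y^T$ and $Y_2=Y$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BDS} J. Baik, P. Deift and E. Strahov, Products and ratios of characteristic polynomials of random Hermitian matrices, \emph{J. Math. Phys.} 44 (2003).
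\bibitem{BE} E. Basor and T. Ehrhardt, Asymptotics of determinants of Bessel operators, \emph{Comm. Math. Phys.} 234 (2003).
\bibitem{BW83} E. Basor and H. Widom, Toeplitz and Wiener--Hopf determinants with piecewise continuous symbols, \emph{J. Funct. Anal.} 50 (1983).
\bibitem{BW04} E. Basor and H. Widom, Wiener--Hopf determinants with Fisher--Hartwig symbols, arXiv:math/0205198.
\bibitem{BO} A. Borodin and G. Olshanski, Distributions on partitions, point processes, and the hypergeometric kernel, \emph{Comm. Math. Phys.} 211 (2000).
\bibitem{BOS} A. Borodin, G. Olshanski and E. Strahov, Giambelli compatible point processes, \emph{Adv. in Appl. Math.} 37 (2006).
\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential, \emph{Adv. Math.} 345 (2019).
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
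\bibitem{BL} A. I. Bufetov and P. Lazag, A determinantal point process governed by an integrable projection kernel is Giambelli compatible, arXiv:2111.05606.
\bibitem{Charlier} C. Charlier, Exponential moments and piecewise thinning for the Bessel point process, arXiv:1812.02188.
\bibitem{ChCl} C. Charlier and T. Claeys, Global rigidity and exponential moments for soft and hard edge point processes, arXiv:2002.03833.
\bibitem{ChDoe} C. Charlier and A. Doeraene, The generating function for the Bessel point process and a system of coupled Painlev\'e V equations, arXiv:1709.07365.
\bibitem{ChLen} C. Charlier and J. Lenells, The hard-to-soft edge transition: exponential moments, central limit theorems and rigidity, arXiv:2104.11494.
\bibitem{Day} K. M. Day, Toeplitz matrices generated by the Laurent series expansion of an arbitrary rational function, \emph{Trans. Amer. Math. Soc.} 206 (1975).
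\bibitem{FS} Y. V. Fyodorov and E. Strahov, An exact formula for general spectral correlation function of random Hermitian matrices, \emph{J. Phys. A} 36 (2003).
\bibitem{Gorbunov} S. M. Gorbunov, Speed of convergence in the Central Limit Theorem for the determinantal point process with the Bessel kernel, arXiv:2403.16219.
\bibitem{HH} J. W. Helton and R. E. Howe, Integral operators: commutators, traces, index and homology, Lecture Notes in Math. 345, Springer, 1973, 141--209.
\bibitem{HV} J. J. Holt and J. D. Vaaler, The Beurling--Selberg extremal functions for a ball in Euclidean space, \emph{Duke Math. J.} 83 (1996).
\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, A form factor approach to the asymptotic behavior of correlation functions in critical models, \emph{J. Stat. Mech.} (2011), P12010.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
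\bibitem{Soshnikov} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} 55 (2000).
\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} 161 (1994).
\bibitem{Vanlessen} M. Vanlessen, Strong asymptotics of Laguerre-type orthogonal polynomials and applications in random matrix theory, arXiv:math/0504604.
\end{thebibliography}
\end{document}
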